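\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Twisting oscillations of the large-scale circulation as exact solutions of the Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional Boussinesq equations have self-sustained, time-periodic solutions in which the direction $\Theta$ of a convection roll oscillates with opposite phase at the top and bottom. The cell is a horizontal cylinder with prescribed heat flux and weak wall friction. The oscillation arises from the coupling of an advected temperature wave to inertial waves of the roll. Its frequency is asymptotically the turnover frequency, and it includes a sloshing motion. Near the aspect ratio $\Gamma_0=0.710$ it is the first instability of the fast roll, for every Prandtl number. For every $\Gamma>\Gamma_0$ we obtain its threshold at large Prandtl and Reynolds numbers in closed form.
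\end{abstract}

\maketitle

A fluid heated strongly from below, in a container about as wide as it is tall, organizes itself into a single roll, the large-scale circulation or wind \cite{AGL09}. Funfschilling and Ahlers \cite{FA04} discovered that this roll twists. In an upright cylinder they found that the horizontal flow direction $\Theta$ oscillates, that the top and bottom differ in phase by $\pi$, and that the frequency grows with the Rayleigh number as $R^{0.46}$. Here we derive such an oscillation from the equations of motion, without truncation, closure, or noise, and obtain its mechanism, threshold, frequency, and phases. To do so we use an idealized cell in which the underlying roll is laminar.

Later experiments showed that the twist is accompanied by sideways sloshing \cite{XZ09}, and both motions have been extracted from simulations \cite{HSA21}. Early models invoked delayed plume emission \cite{V95} or bulk precession \cite{R06}. Brown and Ahlers \cite{BA09} described twist and slosh together as advected waves, using a modeled restoring force and random driving. Linear amplification has also been proposed \cite{L26}. Wang, Lai, and Tong \cite{WLT26} recently projected the equations onto a rigid roll and a temperature dipole, which gives a damped planar oscillation related to that of a convection loop \cite{W67}. For extended layers, oscillatory and ``blob'' instabilities are known from expansions and computations \cite{B72}. Yang, Vogt, and Eckert \cite{YVE21} associated roll oscillations in magnetoconvection with an axisymmetric inertial wave. Circulating temperature anomalies and inertial waves are thus established ideas. What is new here, to our knowledge, is the calculation of their mutual feedback and the proof that it sustains a twisting wind.

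The control parameters are $R=\alpha g\Delta T L^3/\kappa\nu$ and $\sigma=\nu/\kappa$, with $\alpha$ the expansion coefficient, $g$ gravity, $\kappa$ the thermal diffusivity, and $\nu$ the viscosity. Our cell is a cylinder of diameter $L$ and length $\Gamma L$ lying on its side, a shape in which nearly rigid rolls are known from theory and experiment \cite{P77}. The curved wall supplies the heat flux that would maintain a vertical gradient $-\Delta T/L$ in fluid at rest, and it has slip length $L/2b$. The ends are insulated and stress-free. Let $\Omega$ be the angular velocity of the roll, defined by its angular momentum. Both $\Omega$ and the oscillation frequency $\omega$ are quoted in units of $\kappa/L^2$. We set
\begin{gather*}
\epsilon=4/\Omega,\qquad E=\sigma\epsilon,\qquad \rho=2b/\epsilon,\\
\mu=E\rho=2\sigma b,\qquad \xi=R/(2b\Omega^2).
\end{gather*}
With lengths in units of $L/2$, temperature in units of $\Delta T/2$, and time in units of the inverse angular velocity,
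\begin{align}
\partial_tu+u\cdot\nabla u&=-\nabla p+E\nabla^2u+\mu\xi T e_y,\nonumber\\
\partial_tT+u\cdot\nabla T&=\epsilon\nabla^2T,\qquad \nabla\cdot u=0. \label{bous}
\end{align}
Here $y=r\sin\phi$ points upward, the axis is $0<z<2\Gamma$, and $T$ has zero mean. At $r=1$ we have $u_r=0$, $\partial_rT=-\sin\phi$, and $2S_{ri}=-bu_i$ for $i=\phi,z$, where $S$ is the strain rate. Reflection in the ends turns the cell into a smooth periodic cylinder. We show below that for large $\Omega$ there is a steady roll with
\begin{equation}
R=2b\Omega^2\,[1+O(\Omega^{-1/2})]. \label{wind}
\end{equation}

As in Ref.~\cite{FA04}, the flow direction is measured over a window. Let $\Theta_t$ and $\Theta_b$ be the angles of the horizontal velocity averaged over small fixed windows at the centers of the top and bottom. Each is counted from the local direction of the steady roll, in the same sense about the vertical. By a \emph{twisting branch} we mean a family of exact periodic solutions of Eqs.~(\ref{bous}), one for every sufficiently small amplitude, for which $\Theta_b$ has a nonzero fundamental harmonic and
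\begin{equation}
\Theta_t(t)=-\Theta_b(t)=\Theta_b(t+\tfrac12\,\mathrm{period}). \label{anti}
\end{equation}

Let $j=3.8317\ldots$ be the first positive zero of the Bessel function $J_1$, and put $k_0=j/\sqrt3$ and $\Gamma_0=\pi/2k_0\simeq0.710$. For an axial wave number $k$ we write $\beta=\sqrt3k$, $q^2=k^2+s$, and
\[
Y_m(s)=\frac{qI_m'(q)}{I_m(q)},\qquad G(s)=(s+4k^2)Y_1(s).
\]

\emph{Theorem 1.} Let $\sigma>0$ and $6\le\varpi\le11$. With $k=k_0$ write $1/G(-i\varpi)=P+iQ$, and set
\begin{equation}
\rho_c=\frac{64}{9Q},\qquad \gamma=\tfrac32\sigma k_0^2P-\tfrac38\varpi Q. \label{crit}
\end{equation}
Take $\Gamma=\Gamma_0(1+\gamma b)$ and $\Omega_c=2\rho_c/b$. For each small $\eta>0$ there are $\Omega_0$ and $b_0$ such that the following holds for $0<b<b_0$. The roll is linearly stable to all three-dimensional disturbances for $\Omega_0\le\Omega\le(1-\eta)\Omega_c$. At $(1+\eta)\Omega_c$ exactly one pair of eigenvalues is unstable. A twisting branch bifurcates in between. As $b\to0$, the bifurcation has $R\sim8\rho_c^2/b$ and $\omega=\Omega+4\varpi+o(1)$.

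\emph{Theorem 2.} Let $\Gamma>\Gamma_0$ and $k=\pi/2\Gamma$. With Bessel functions evaluated at $\beta$, set
\begin{equation}
\frac1{\mu_c}=\frac{3}{8k^2}\Big[\frac{k^2}{2J_1}+\frac{k^2+2}{3J_1+J_3}\Big]\Big[J_1-\frac{\beta J_1'}{Y_1(0)}\Big]. \label{muc}
\end{equation}
For each small $E$ there is a number $\mu(E)$, tending to $\mu_c>0$ as $E\to0$, with the following property. For small $\eta$ and $0<b<b_0(\Gamma,E,\eta)$, a twisting mode of the roll with $\Omega=4\sigma/E$ passes from decay to growth as $2\sigma b$ increases from $\mu(E)-\eta$ to $\mu(E)+\eta$. Its frequency is $\omega=\Omega+O(1)$. A twisting branch bifurcates in this interval, except possibly for countably many $\Gamma$ and, at each other $\Gamma$, countably many $E$.

For example, $\varpi=8$ gives $\rho_c\simeq505$ and a threshold $R\simeq2\times10^6/b$, while $\Gamma=1$ gives $\mu_c\simeq1.18$. Both proofs take $\epsilon\to0$ with $\rho$ bounded, the first at fixed $\sigma$ and the second at fixed $E$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, $\|\cdot\|_1$ for the $H^1$ norm, and ${\cal D}(v,v')=2(S(v),S(v'))$. Velocities are solenoidal and tangent to the wall unless stated otherwise, and $\partial_\phi$ acts on their polar components.

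We begin by constructing the roll. It is independent of $z$ and has the form $u=U+\epsilon w$, $T=\epsilon\tau$, with $U=re_\phi$ and $(w,U)=0$. Only even azimuthal numbers occur in $w$, and only odd ones in $\tau$. We claim that
\begin{gather}
\|w\|_1\le C,\quad \|w\|_{L^4}\le CE^{1/4},\quad\|\bar w\|_1\le C\epsilon^{1/4},\label{w}\\
|(\tau v,\nabla\theta)|\le C\|v\|_1\|\theta\|_1,\label{tri}\\
\Big|\int\tau\theta-\oint\theta\cos\phi\Big|\le C\epsilon^{1/4}\|\theta\|_1,\label{sheet}
\end{gather}
where $\bar w$ is the azimuthal mean. The last relation says that the thermal boundary layer acts as a sheet on the wall.

For $w=0$ the temperature is $\tau^0={\rm Im}[f(r)e^{i\phi}]$, with $f=-I_1(\Lambda r)/[\epsilon\Lambda I_1'(\Lambda)]$ and $\Lambda^2=i/\epsilon$. Hence
\[
|f|\le\frac{C}{\sqrt\epsilon}\,e^{-(1-r)/2\sqrt\epsilon},\quad \int_0^1fr^2dr=i[1+\epsilon f(1)].
\]
This gives (\ref{sheet}) for $\tau^0$, because an $H^1$ function differs from its wall value by $O(\sqrt{1-r})$ in the $L^2$ norm on surfaces of constant $r$. In (\ref{tri}), the tangential terms on each such surface with $r\ge1/2$ are bounded by the $H^{1/2}$ norms of the traces, and $\int|f|dr\le C$. The radial term is bounded by Hardy's inequality, since $v_r=0$ at the wall and $(1-r)|f|\le C$. For $r<1/2$, $f$ is bounded.

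We also need an averaging estimate. Suppose that $\delta^{-1}(\partial_\phi X,X')+B(X,X')=F(X')$ on the disk, where $B$ is Hermitian, coercive on $H^1$, and rotation invariant. Test each azimuthal component with itself. The real parts give $\|X\|_1\le C\|F\|$. The imaginary parts bound the non-axisymmetric part of $X$ by $C\delta^{1/2}\|F\|$ in $L^2$, and hence by $C\delta^{1/4}\|F\|$ in $L^4$.

For given $w$, the correction $\tau^1=\tau-\tau^0$ solves
\[
(\epsilon^{-1}\partial_\phi\tau^1+w\cdot\nabla\tau^1,\theta')+(\nabla\tau^1,\nabla\theta')=(\tau^0w,\nabla\theta').
\]
On bounded sets of $w$ in $H^1$, the energy and averaging estimates show that $\tau^1$ and its Lipschitz constant are $O(1)$ in $H^1$ and $O(\epsilon^{1/2})$ in $L^2$. Thus (\ref{tri}) and (\ref{sheet}) hold for $\tau$. Since $e_z\times w$ is a gradient, the momentum equation is
\begin{multline*}
E^{-1}(\partial_\phi w,v')+{\cal D}(w,v')=\rho\Big[\xi\!\int\!\tau v_y'-\tfrac12\!\oint\! v_\phi'\Big]\\
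-b\oint w\cdot v'+\sigma^{-1}(w\otimes w,\nabla v').
\end{multline*}
The choice $v'=U$ fixes $\xi$ through $\xi\int x\tau=\pi+\frac\epsilon2\oint w_\phi$, which gives Eq.~(\ref{wind}). On the set defined by the first two bounds in (\ref{w}), the right side equals $\rho[\int\tau^0v_y'-\frac12\oint v'_\phi]+O(\epsilon^{1/2})$ and has Lipschitz constant $O(\epsilon^{1/4})$. By (\ref{sheet}) its leading term is bounded, and is $O(\epsilon^{1/4})$ on axisymmetric $v'$. The form $\cal D$ is coercive on fields orthogonal to $U$, by Korn's inequality. Inverting the left side therefore gives a contraction of this set, and its fixed point is the roll.

Next we consider disturbances $(v,\theta)e^{\lambda t}$. They separate into sectors with $v_r,v_\phi,\theta\propto\cos kz$ and $v_z\propto\sin kz$, where $k=n\pi/2\Gamma$. Let ${\cal L}$ be the solenoidal projection of $\partial_\phi+2e_z\times$, which is skew. With $\lambda=-im+\epsilon s$, the linearized equations are
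\begin{multline}
\sigma^{-1}s(v,v')+E^{-1}(({\cal L}-im)v,v')+{\cal D}(v,v')\\
=\rho\xi(\theta,v_y')+o(1)\|v\|_1\|v'\|_1,\label{lv}
\end{multline}
\begin{multline}
s(\theta,\theta')+\epsilon^{-1}((\partial_\phi-im)\theta,\theta')+(\nabla\theta,\nabla\theta')\\
=(\tau v,\nabla\theta')-(w\cdot\nabla\theta,\theta').\label{lt}
\end{multline}
The $o(1)$ term contains the wall friction and the terms in $w/\sigma$. For ${\rm Re}\,s\ge0$, taking real parts and using (\ref{tri}) gives
\begin{equation}
{\rm Re}\,s\,\|\theta\|^2+\|v\|_1^2+\|\theta\|_1^2\le C\big(\|\theta\|^2+|(v,U)|^2\big).\label{en}
\end{equation}
Take any sequence of eigenfunctions with ${\rm Re}\,\lambda\ge0$ and $\epsilon\to0$, normalized so that the last bracket is 1. Then $n$ and $\lambda$ are bounded. Along a subsequence $n$ is constant, the parameters converge, and $(v,\theta)$ converges weakly in $H^1$ and strongly in $L^4$. There are two cases.

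If $\theta\to0$, then $n=0$ and ${\cal D}(v,v)\to0$, so after rescaling $v\to U$. With $m=0$, the exact angular-momentum balance on the disk is
\[
\sigma^{-1}s(v,U)=\rho\xi\int x\theta-b\oint v_\phi .
\]
Hence $\lambda=o(E)$, and $s\to0$ if $\sigma$ is fixed. Whenever $s$ is bounded, Eq.~(\ref{lt}) with $\theta'=y$ gives $\epsilon^{-1}\int x\theta\to-\oint\cos^2\phi=-\pi$. Since $b=\rho\epsilon/2$, it follows that $s=-4\mu[1+o(1)]$, a contradiction. So this case does not occur at fixed $\sigma$, and it does not occur with $\lambda=0$ at fixed $E$.

If $\theta$ has a nonzero limit, Eq.~(\ref{lt}) multiplied by $\epsilon$ shows that $\lambda\to-im$ for an integer $m$, and that the limit is $h(r)e^{im\phi}\cos kz$. Test (\ref{lt}) with smooth functions of this form. The term in $\epsilon^{-1}$ drops out, so $s$ is bounded. The last term vanishes in the limit because $\bar w\to0$. By (\ref{sheet}), $h$ obeys the diffusion equation with wall flux $h'(1)=c$, where
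\begin{equation}
c=-\tfrac12\sum_{M=m\pm1}\big[imv_\phi^M(1)+kv_z^M(1)\big]\label{c}
\end{equation}
and $v^M$ is the coefficient of $e^{iM\phi}$. Thus $h=ch_s$ with $h_s=I_m(qr)/[qI_m'(q)]$. If $c=0$ there is no solution with ${\rm Re}\,s\ge0$, since $\theta$ has zero mean. The limiting velocity satisfies $({\cal L}-im)v=0$ at fixed $\sigma$. At fixed $E$ it satisfies
\begin{equation}
(({\cal L}-im)v,v')+E{\cal D}(v,v')=\mu(\theta,v'_y).\label{slave}
\end{equation}

In each limit we shall reduce these conditions to a scalar equation for $s$. A simple root for $m=n=1$ near the imaginary axis is, conversely, the limit of exactly one eigenvalue, which is algebraically simple. To see this, add $L^2$ sources to (\ref{lv}) and (\ref{lt}) and fix a large real $s$. The argument for (\ref{en}) bounds the solution in $H^1$, and the same passage to the limit shows that weakly convergent sources give solutions converging in $L^2$. The resolvents therefore converge in norm, and isolated eigenvalues converge together with their spectral projections \cite{Kato}.

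The velocities that matter are inertial (Kelvin) waves \cite{K80}. For given $M$ and $k\ne0$, the eigenvalues of $\cal L$ are simple and isolated, and depend smoothly on $k$. The regular solenoidal solutions of $(\partial_\phi-im+2e_z\times)V=-\nabla p$ with $M=m\mp1$ are multiples of $V^\mp$, where
\begin{gather*}
V_r^\mp\pm iV_\phi^\mp=J_m(\beta r),\quad V_r^\mp\mp iV_\phi^\mp=\tfrac13J_{m\mp2}(\beta r),\\
V_z^\mp=\mp J_{m\mp1}(\beta r)/\sqrt3 .
\end{gather*}
At the wall $V_r^\mp=W^\mp/6$, with
\[
W^\mp=3J_m+J_{m\mp2}=2J_m+2(m\mp1)J_{m\mp1}/\beta .
\]
So $V^\mp$ is an eigenmode exactly when $W^\mp=0$. The Bessel recurrence gives
\[
(m+1)W^-+(m-1)W^+=4m(\beta^2+m^2-1)J_m/\beta^2 .
\]
Consecutive Bessel functions have no common positive zero, so $W^-$ and $W^+$ vanish together only if $m=0$. Omitting the common factor from the integrals over $\phi$ and $z$, the buoyancy term is $(\theta,V_y^\mp)=\pm ic\,{\cal I}/2$, where by Green's identity
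\begin{equation}
{\cal I}=\int_0^1h_sJ_m(\beta r)\,r\,dr=\frac{J_m-\beta J_m'/Y_m(s)}{s+4k^2}.\label{I}
\end{equation}

We now treat fixed $\sigma$, as in Theorem 1, where $k\to nk_0$ and $\beta=nj$. For $n=0$ we have ${\cal L}=\partial_\phi$, so $v$ has azimuthal number $m$ and $c=0$. Planar disturbances therefore decay. For $n\ge1$, a nonzero $c$ requires $W^-=0$ or $W^+=0$. Complex conjugation exchanges these conditions, so suppose $W^-=0$. With $M=m-1$ and $\zeta=M/\beta$ we then have $J_{M+1}=-\zeta J_M$ and $J_{M-1}=3\zeta J_M$. We use
\begin{gather*}
\int_0^1J_l^2(\beta r)\,r\,dr=\tfrac12(J_l^2-J_{l-1}J_{l+1}),\\
{\cal D}(V,V)=\|\nabla\times V\|^2-2\oint|V_\phi|^2,
\end{gather*}
and $\|\nabla\times V\|=2k\|V\|$. The squared norm $N$, the damping $d={\cal D}(V,V)/N$, and the flux (\ref{c}) of $V^-$ are then
\begin{align*}
N&=\tfrac49[1+3\zeta^2+3\zeta/(2\beta)]J_M^2,\\
d&=4k^2-2\zeta^2J_M^2/N,\\
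c_V&=\tfrac16\beta(1+3\zeta^2+3\zeta/\beta)J_M,
\end{align*}
and ${\cal I}=-J_M[\zeta+(\beta+m\zeta)/Y_m]/(s+4k^2)$. At the actual length of the cell this wave has frequency $m+\epsilon\Delta$, with $\Delta$ bounded because $\Gamma-\Gamma_0=O(\epsilon)$. Testing (\ref{lv}) with it gives
\begin{equation}
s+\sigma d+i\Delta=i\sigma\rho\,c_V{\cal I}/(2N).\label{gen}
\end{equation}
For $m=0$ two waves, with equal $d$ and equal $|c_V{\cal I}|/N$, add their contributions to $c$.

Any resonance with $n\ge2$ needs a large $\rho$ to become unstable. Here $k>4.42$ and $\beta>7.66$. The condition $W^-=0$ forces $|M|-1<\beta$, since otherwise its two terms have the same sign. Hence $|\zeta|<1.14$. From $3|\zeta|/\beta\le(1+3\zeta^2)/2k$ we obtain $|c_VJ_M|/N\le0.7k$ and $d\ge3.9k^2$. The Neumann eigenfunction expansion of $1/Y_m$ has positive coefficients, so $|Y_m(s)|\ge Y_m(0)$ for ${\rm Re}\,s\ge0$. Furthermore, $Y_m(0)$ is the minimum of $\int[h'^2+(k^2+m^2/r^2)h^2]\,r\,dr$ subject to $h(1)=1$. With $K^2=k^2+m^2$ this gives $Y_m(0)\ge KI_1(K)/I_0(K)\ge0.86K$. Therefore
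\[
|\zeta+(\beta+m\zeta)/Y_m|\le|\zeta|+\sqrt{3+\zeta^2}/0.86 .
\]
This is below $4.3$, and for $m=0$ it is below $4.3/2$. A root with ${\rm Re}\,s\ge0$ thus requires
\begin{equation}
\rho\ge\frac{8\times3.9}{0.7\times4.3}\,k^3>890.\label{high}
\end{equation}

For $n=1$ we have $J_1(j)=0$, $J_0(j)=-J_2(j)$, and $J_l(j)>0$ for $l\ge2$. So $W^-=0$ only for $m=1$, and the resonant wave is axisymmetric. Its frequency is $2k/\sqrt{k^2+j^2}$, whence $\Delta=-3\gamma\rho/8$. Equation (\ref{gen}) becomes
\begin{equation}
\Phi\equiv s+4\sigma k_0^2+i\rho\Big[\frac{9\sigma k_0^2}{16\,G(s)}-\frac{3\gamma}8\Big]=0.\label{disp}
\end{equation}
Setting $s=-i\varpi$ and separating real and imaginary parts gives precisely Eqs.~(\ref{crit}).

To show that this neutral point comes first, let $A_l=k_0^2+j_{1,l}'^{\,2}$ and $B_l=k_0^2+j_{1,l}^2$, where $j'_{1,l}$ and $j_{1,l}$ are the positive zeros of $J_1'$ and $J_1$. They interlace, $A_l<B_l<A_{l+1}$, and $B_1=4k_0^2$. The product formulas for Bessel functions give
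\[
G(s)=G(0)\Big(1+\frac s{A_1}\Big)\prod_{l\ge2}\frac{1+s/A_l}{1+s/B_l},
\]
with $A_1=8.284$, $A_2=33.32$, and $G(0)=39.8$ \cite{AS}. Write $G(i\varpi)=|G|e^{i\chi}$, so that $P=\cos\chi/|G|$ and $Q=\sin\chi/|G|$. For $\varpi>0$ the product contributes alternating series with decreasing terms to $\chi$ and to $D=d\ln|G|/d\ln\varpi$. Hence
\begin{gather*}
0<\chi-\arctan\frac\varpi{A_1}<\arctan\frac\varpi{A_2},\\
0<D-\frac{\varpi^2}{A_1^2+\varpi^2}<\frac{\varpi^2}{A_2^2+\varpi^2}.
\end{gather*}
In particular $Q$ has the sign of $\varpi$, so every neutral point has $\varpi>0$. For $\varpi<\varpi_*=\sqrt{A_1A_2}$ these bounds give $\chi<\pi/2$ and $0<D<1$. Also $d\chi/d\varpi>0$ there, because $A/(A^2+\varpi^2)$ decreases for $A\ge A_2$. Thus $P$ decreases, $\varpi Q$ increases, and $d\gamma/d\varpi<0$. A given cell therefore has at most one neutral point with $\varpi<\varpi_*$. Any neutral point with $\varpi\ge\varpi_*$ has
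\[
\rho\ge\rho_*=\tfrac{64}9G(0)\sqrt{1+A_2/A_1}\simeq634,
\]
where the square root exceeds $2.24$. For $6\le\varpi\le11$, on the other hand,
\[
\frac{9\rho_c}{64G(0)}\le\Big(\frac\varpi{A_1}+\frac{A_1}\varpi\Big)\sqrt{1+\frac{\varpi^2}{A_2^2}}<2.22,
\]
so $\rho_c<\rho_*$.

The Jacobian of $({\rm Re}\,\Phi,{\rm Im}\,\Phi)$ with respect to $(\varpi,\rho)$ at the neutral point is $\frac32\sigma k_0^2\,d\gamma/d\varpi\ne0$. The root is therefore simple and crosses the imaginary axis transversally. Roots with ${\rm Re}\,s\ge0$ are bounded, and are absent for small $\rho$, because $|G(s)|\ge G(0)$ there. So there is none for $\rho<\rho_c$ and exactly one for $\rho_c\le\rho<\rho_*$. Together with (\ref{high}) and the limit argument above, this proves the spectral statements of Theorem 1.

We turn to fixed $E$, as in Theorem 2. For $n\ge1$, Eq.~(\ref{slave}) has a unique solution. Inserting it in (\ref{c}) gives an equation $1=\mu\Psi_m(s,k,E)$, with $\Psi_m$ analytic in $s$ and in $E>0$. If $W^\pm\ne0$, the problem with $E=0$ is a nonsingular Bessel boundary-value problem for the pressure and has a unique smooth solution $v_0$. Subtracting the two equations and testing with $v-v_0$ gives
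\[
{\cal D}(v-v_0,v-v_0)\le{\cal D}(v_0,v_0).
\]
Hence $v\to v_0$ weakly in $H^1$ as $E\to0$, and $\Psi_m$ converges locally uniformly in $s$.

To find the limit, take the scalar product of the inviscid equation with $V^\mp$. Only the wall pressure and the buoyancy survive, so
\[
p^{m\mp1}(1)=\pm3i\mu c\,{\cal I}/W^\mp .
\]
The tangential momentum equations at the wall give $v_\phi^M=\pm(Mp^M+i\mu h/2)$ and $v_z^M=\pm ikp^M$ for $M=m\mp1$. The terms in $h$ cancel in (\ref{c}), leaving
\begin{equation}
\Psi_m(s,k,0)=\frac{3\,\cal I}2\sum_\mp\frac{k^2+m(m\mp1)}{W^\mp}.\label{Psi}
\end{equation}
For $m=n=1$ and $\Gamma>\Gamma_0$ we have $\beta<j$. Then $W^\pm>0$, and $J_1(\beta r)>0$ for $0<r\le1$. At $s=0$ we have $h_s>0$ and, by the maximum principle, $\partial_sh_s<0$. Thus $\Psi_1=1/\mu_c>0$ and $\partial_s\Psi_1<0$ there. For small $E$ the implicit function theorem gives a simple neutral root $s=-i\varpi(E)$ at $\mu=\mu(E)$, with ${\rm Re}\,ds/d\mu>0$. These functions are analytic for $E>0$, and $(\varpi,\mu)\to(0,\mu_c)$. This proves the spectral statement of Theorem 2.

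For the periodic solutions we shall need
\begin{equation}
\mu(E)\,\Psi_m(-im\varpi(E),nk,E)\ne1\label{nr}
\end{equation}
for all odd positive $(m,n)\ne(1,1)$, where now $k=\pi/2\Gamma$. The meromorphic functions $\Psi_m(0,nk,0)$ and $\Psi_1(0,k,0)$ of $k$ are different. For $n=1$, only the second has a pole at $\beta=j$. For $n\ge3$, note that the large zeros of $W^\pm$ approach those of $J_m$, that they do not coincide, and that ${\cal I}\ne0$ there by (\ref{I}). The poles of the two functions therefore cluster at spacings $\pi/n$ and $\pi$ in $\beta$, respectively. Outside a countable set of $\Gamma$, all the $W^\pm$ are thus nonzero and (\ref{nr}) holds in the limit $E\to0$. By analyticity it then fails for at most countably many $E$.

It remains to construct the periodic solutions, for which we use the Lyapunov--Schmidt method of Hopf bifurcation theory \cite{CR77}. In both theorems we fix $b$ and $\Gamma$ and regard $\rho$ as the parameter. Let $\lambda(\rho)$ be the simple eigenvalue just found. The roll has two symmetries: the half-turn $\phi\to\phi+\pi$ with $T\to-T$, and the reflection $z\to2\Gamma-z$. The critical mode is even under the first and odd under the second. We seek solutions of frequency $\omega'=1+\epsilon\varpi'$ that are invariant under the half-turn, and under the reflection combined with a shift by half a period. In this class $\theta$ has only odd azimuthal numbers, and the harmonic $e^{-il\omega't}$ has $n\equiv l$ (mod 2). Choose a small rectangle in $(\rho,\varpi')$ such that ${\rm Re}\,\lambda$ has opposite signs on one pair of opposite sides, and $\omega'+{\rm Im}\,\lambda$ on the other.

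On this rectangle no $-il\omega'$ is an eigenvalue in this class, apart from $\lambda$ and its conjugate. In Theorem 1 all other eigenvalues have negative real part. In Theorem 2, suppose the contrary along a sequence with $b\to0$ and shrinking rectangles. The case $\theta\to0$ would force $l=0$, which was excluded above. Otherwise $m=l$, so $l$ and $n$ are odd, and the limit contradicts either (\ref{nr}) or the simplicity of the critical root.

The linear parabolic operator is therefore invertible on the complement of the critical mode, uniformly on the rectangle. It maps periodic functions with one time derivative and two space derivatives in $L^2$ to $L^2$, and the nonlinearity is a bounded quadratic map between these spaces. For a critical amplitude $a$, the implicit function theorem determines the remainder, which is $O(a^2)$. One complex equation is left,
\[
\lambda(\rho)+i\omega'+O(a)=0 .
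\]
By the Poincar\'e--Miranda theorem it has a solution in the rectangle for every small $a$. In units of $\kappa/L^2$ the frequency is $\omega=\Omega+4\varpi'$.

The half-turn makes $u_x$ opposite and $u_z$ equal in the two windows, and the reflection reverses $u_z$ after half a period. This gives Eq.~(\ref{anti}) exactly. The fundamental harmonic of $\Theta_b$ is proportional, at first order in $a$, to the window average of $v_z$. In Theorem 1 the limiting $v_z$ at the center of the bottom is a nonzero multiple of $J_0(j)\neq0$. In Theorem 2 it is a nonzero multiple of $1/W^--1/W^+$, which is positive since $W^+-W^-=J_1+J_3>0$. Window averages converge with the eigenfunctions, so this harmonic is nonzero. Both theorems are proved.

The mode also sloshes. At a fixed radius in the central plane $z=\Gamma$, its axial temperature gradient is proportional to $\cos(\phi-\omega't)$, for a suitable origin of time. The warm stream at $\phi$ is offset along this gradient, and the cold stream at the same height, $\pi-\phi$, is offset against it. Measured in this way, the two offsets are proportional to $\cos(\phi\mp\omega't)$. Their half-sum and half-difference are
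\[
\cos\phi\,\cos\omega't\qquad\text{and}\qquad\sin\phi\,\sin\omega't .
\]
The first is a slosh, in phase at all heights and largest at mid-height. The second is a twist, odd in height and shifted by a quarter period. This is the measured structure \cite{XZ09}, and it has the form of the traveling waves that Brown and Ahlers \cite{BA09} wrote down empirically.

In summary, the twisting of the wind needs neither external noise nor a modeled restoring force. The buoyancy of an advected temperature wave drives inertial waves. These gather and spread the fluid of the thermal boundary layer, Eq.~(\ref{c}), and so regenerate the temperature wave. The antiphase of Ref.~\cite{FA04} holds exactly, and Eq.~(\ref{wind}) gives $\omega\sim(R/2b)^{1/2}$, to be compared with the measured exponent $0.46$. By symmetry the axially averaged temperature has no component at the fundamental frequency. The signal at that frequency is thus a sideways redistribution of heat, in line with the experimental arguments against periodic plume emission \cite{FA04,XZ09}.

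These theorems do not cover the turbulent, upright, no-slip cell, where the oscillation appears to be damped and driven by fluctuations \cite{BA09}. Just below threshold our mode is such a damped oscillation, but its identification with the experimental one remains a conjecture. We have also not determined whether the periodic solutions are stable, or whether the exceptional set in Theorem 2 is empty.

\end{document}
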